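\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ThmInt}{Theorem}
\renewcommand{\theThmInt}{\Alph{ThmInt}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Set}[Thm]{Setup}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cU{\mathcal U}
\def\K{\mathbb K}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\Db{\mathrm D^{\mathrm b}}\def\Ku{\mathcal K\!u}\def\sS{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Admissible subcategories of Enriques surfaces]{Admissible subcategories of Enriques surfaces\\ and the Refined Derived Torelli Theorem}
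\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic different from $2$, we show that the Kuznetsov component of an Enriques surface has no Fourier--Mukai embedding into the derived category of a non-isomorphic Enriques surface. For unnodal surfaces we classify all admissible subcategories. It follows that each of them determines the surface, unless it is generated by an exceptional collection.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an Enriques surface over an algebraically closed field $\K$ of characteristic different from $2$. By \cite{BM,HLT}, the category $\Db(X)$ determines $X$. It contains a subcategory $\cL$ generated by ten exceptional line bundles \cite{Zu,LNSZ}, whose orthogonal $\Ku(X,\cL)$ is the \emph{Kuznetsov component}. Li, Nuer, Stellari and Zhao \cite{LNSZ} proved for generic surfaces, and Li, Stellari and Zhao \cite{LSZ} in general, that a Fourier--Mukai equivalence $\Ku(X_1,\cL_1)\cong\Ku(X_2,\cL_2)$ forces $X_1\cong X_2$.

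These results prescribe the complement of the subcategory on both surfaces. We show that one surface suffices. If that surface is \emph{unnodal}, that is, has no $(-2)$-curves, then the complement need not be prescribed at all.

\begin{ThmInt}\label{thm:A}
Let $X_1$ and $X_2$ be Enriques surfaces over $\K$, and let $\cK\subset\Db(X_1)$ be an admissible subcategory. Assume that either
\begin{itemize}
\item[(a)] $\cK=\Ku(X_1,\cL)$, with $\cL$ as in Setup \ref{setup}; or
\item[(b)] $X_1$ is unnodal and $\cK$ is not generated by a (possibly empty) exceptional collection.
\end{itemize}
If there is a fully faithful functor $\mathsf F\colon\cK\to\Db(X_2)$ of Fourier--Mukai type, then $X_1\cong X_2$.
\end{ThmInt}

The main theorem of \cite{LSZ} is the instance of (a) in which the image of $\mathsf F$ is also a Kuznetsov component. Case (b) reduces to case (a) by the following classification, which takes up most of the paper.

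\begin{ThmInt}\label{thm:B}
Let $X$ be an unnodal Enriques surface. Up to an autoequivalence, every admissible subcategory of $\Db(X)$ is of the form
\[
\langle L_1,\dots,L_n\rangle\qquad\text{or}\qquad\langle L_1,\dots,L_n\rangle^\perp,
\]
where $0\le n\le10$ and the $L_i$ are completely orthogonal line bundles.
\end{ThmInt}

The subcategories of the first kind occur on every unnodal Enriques surface, so the condition on $\cK$ in (b) is necessary. Theorem \ref{thm:B} also shows that an unnodal surface has no phantoms, that the orthogonal of ten exceptional line bundles is indecomposable, and that the Jordan--H\"older property fails (Corollary \ref{cor}). The last two questions were raised in \cite[Remark 2.9]{LSZ} for generic nodal surfaces.

One would like to drop the word ``unnodal'' from (b). We do not prove this. Our key Lemma \ref{lem:corner} uses that $(-1)$-vectors in a definite lattice are orthogonal or proportional, and nodal surfaces bring in other root systems.

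To prove Theorem \ref{thm:B}, we fix the real part of a central charge and minimize the resulting discrete mass of an object over all autoequivalences. Minimality and Mukai's lemma then constrain how the mass depends on the imaginary part. For a semiorthogonal decomposition, this produces stability conditions in which a generator of one component has arbitrarily small mass. Simplifying objects by twists is a method of \cite{IU,BDL}. The use of Mukai's lemma on stable factors comes from \cite{HMS1,BB}, and its use on semiorthogonal components is close to Pirozhkov's work \cite{Pi}. Convexity of masses, and the loci where they vanish, are central to the approach of Fan, Lee and Li \cite{FLL} to stability manifolds of K3 categories, although we use none of their results.

To prove case (a), we project skyscraper sheaves to $\cK$, as in \cite{KO,Pi}, and modify their images in $\Db(X_2)$. One Harder--Narasimhan factor of the result identifies $X_1$ birationally with a moduli space on $X_2$. Isolating such a factor is an idea from \cite{HMS1,BB}.

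\section{Semiorthogonal decompositions and stability conditions}

This section fixes the notation and collects the known results that we need.

\subsection{Enriques surfaces}
All functors are $\K$-linear and exact. A functor on an admissible subcategory is \emph{of Fourier--Mukai type} if it is the restriction of a Fourier--Mukai functor. We write $\Hom^j(E,F)=\Hom(E,F[j])$, denote its dimension by $\hom^j(E,F)$, and set
\[
\hom^*(E,F):=\sum\nolimits_j\hom^j(E,F),\qquad d(E,F):=\min\{\hom^*(E,F),\hom^*(F,E)\}.
\]

Let $X$ be an Enriques surface, with K3 cover $\pi\colon\widetilde X\to X$ and covering involution $\iota$. Put $\tau:=(-)\otimes\omega_X$, so that the Serre functor is $\sS_X=\tau[2]$. Let $\Lambda$ be the numerical Grothendieck group with the pairing $(v,w):=-\chi(v,w)$. It is an odd unimodular lattice of signature $(2,10)$. A vector $v$ is \emph{characteristic} if $(v,w)\equiv w^2\pmod 2$ for all $w$, that is, if $v\equiv[\cO_p]\pmod{2\Lambda}$. For primitive $v$, the class $\pi^*v$ is twice a primitive class if $v$ is characteristic, and is primitive otherwise \cite[Section 3.1]{NY}.

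An exceptional object $S$ defines an autoequivalence $\mathsf T_S$ (see \cite{NY}), with triangles
\begin{equation}\label{eq:twist}
\big(\Hom^*(S,E)\otimes S\big)\oplus\big(\Hom^*(\tau S,E)\otimes\tau S\big)\to E\to\mathsf T_S(E).
\end{equation}

\begin{Set}[{cf.\ \cite[Setup 2.5]{LSZ}}]\label{setup}
The subcategory $\cL\subset\Db(X)$ is generated by finitely many mutually orthogonal blocks. Each block is an exceptional collection of line bundles $L_1,\dots,L_n$ with $L_{j+1}=L_j(R_j)$, where $R_1,\dots,R_{n-1}$ is a chain of $(-2)$-curves. The total number of line bundles is arbitrary, and may be zero. We set $\Ku(X,\cL):=\cL^\perp$.
\end{Set}

We will use Mukai's lemma in the following standard forms.

\begin{Lem}\label{lem:mukai}
Let $E,F\in\Db(X)$.
\begin{enumerate}
\item For a $\tau$-invariant bounded t-structure, let $M(E)$ be the direct sum of the cohomology objects of $E$. Then $\hom^1(M(E),M(F))\le\hom^*(E,F)$.
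\item For a $\tau$-invariant stability condition, let $E_\phi$ be the Harder--Narasimhan factor of phase $\phi$. Then $\bigoplus_\phi\Hom^1(E_\phi,F_\phi)$ is a graded piece of the induced filtration on $\Hom^1(E,F)$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Serre duality, the spectral sequence
\begin{equation}\label{eq:ss}
\Hom^p(M(E),M(F))\Rightarrow\Hom^*(E,F)
\end{equation}
has only the columns $p=0,1,2$. Its only differential goes from $p=0$ to $p=2$, which proves (1). In the spectral sequence of the Harder--Narasimhan filtrations, the differentials into $\Hom^1(E_\phi,F_\phi)$ come from groups $\Hom(E_\alpha,F_\beta)$ with $\alpha>\beta$. Those out of it go to groups $\Hom^2(E_\alpha,F_\beta)=\Hom(F_\beta,\tau E_\alpha)^\vee$ with $\alpha<\beta$. All these groups vanish.
\end{proof}

Since $\chi$ is symmetric, a semiorthogonal decomposition with components $\cA$ and $\cB$ gives an orthogonal sum $\Lambda=\Lambda_\cA\oplus\Lambda_\cB$.

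\begin{Lem}\label{lem:sign}
One of $\Lambda_\cA$ and $\Lambda_\cB$ is negative definite (possibly zero).
\end{Lem}

\begin{proof}
The functor $\pi^*$ is spherical, and its cotwist is a shift of $\sS_X$. Hence its restriction to the admissible subcategory $\cB$ is spherical \cite{Ad}. The associated twist is an autoequivalence of $\Db(\widetilde X)$. It sends $\pi^*v$ to $\pi^*(v-2v_\cB)$, where $v_\cB$ is the component of $v$ in $\Lambda_\cB$. Derived equivalences of K3 surfaces preserve the orientation of positive planes in the algebraic Mukai lattice, by \cite{HMS2} in characteristic zero and \cite{Bra} in positive characteristic. So $\Lambda_\cB$ has an even number of positive directions.
\end{proof}

\subsection{Stability conditions}
Let $\Sigma$ be the union of the images of the distinguished component $\Stab^\dagger(X)$ under all autoequivalences. For $\sigma=(Z,\cP)\in\Sigma$ we write $Z=(x+iy,-)$ with $x,y\in\Lambda_\R$. The following results are due to \cite{Br,MMS,Yo}, and to \cite{BaM,MYY} for the moduli spaces on K3 surfaces. For an account in characteristic different from $2$, see \cite[Section 3]{NY}.

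\begin{Thm}\label{thm:known}
Let $\sigma\in\Sigma$.
\begin{enumerate}
\item The stability condition $\sigma$ is $\tau$-invariant, and $x,y$ span a positive definite plane. There is an induced stability condition on $\widetilde X$ such that $\pi^*$ and $\pi_*$ preserve semistability and phases.
\item Assume that $X$ is unnodal. Then the class $v$ of a stable object satisfies $v^2\ge-1$. Each component of $\Sigma$ is a covering space of a component of the set of pairs $(x,y)$ that span a positive plane orthogonal to no $(-1)$-vector of $\Lambda$.
\item Let $v$ be primitive and isotropic, and let $\sigma$ be generic for $v$. Then the moduli space $M_\sigma(v)$ is non-empty. If $v$ is characteristic, then $M_\sigma(v)\cong X$, and a universal family gives an autoequivalence of $\Db(X)$.
\item On $\widetilde X$, an isotropic class $w$ of a stable object is primitive, and the stable objects of class $w$ form a dense open subset of a K3 surface.
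\end{enumerate}
\end{Thm}

For stable objects $S,S'$ of the same phase we have
\begin{equation}\label{eq:chi}
\chi(S,S')=\hom(S,S')+\hom(S',\tau S)-\hom^1(S,S'),
\end{equation}
and the first two terms detect whether $S'$ is $S$ or $\tau S$. A stable object $S$ of square $-1$ has odd rank, so $\tau S\not\cong S$ and $S$ is exceptional. If $S'$ has the same class and phase as $S$, then $S'$ is $S$ or $\tau S$. If it has the same phase and an orthogonal class, it is completely orthogonal to $S$. In all these cases $\Hom^1(S,S')=0$.

\section{Classifying admissible subcategories}

Throughout this section $X$ is unnodal. We prove the following precise form of Theorem \ref{thm:B}.

\begin{Thm}\label{thm:class}
Let $\cB\subset\Db(X)$ be an admissible subcategory with $\Lambda_\cB$ negative definite. Then some autoequivalence sends $\cB$ to a subcategory generated by at most ten completely orthogonal line bundles.
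\end{Thm}

Theorem \ref{thm:B} follows from this, Lemma \ref{lem:sign} and the equality ${}^\perp\cB=(\tau\cB)^\perp$.

\subsection{Real masses}
For $\sigma\in\Sigma$ and an object $E$ with Harder--Narasimhan factors $E_\phi$, put
\[
m_x(E):=\sum\nolimits_\phi|(x,[E_\phi])|,\qquad m_y(E):=\sum\nolimits_\phi|(y,[E_\phi])|.
\]
Both depend on $\sigma$, and rotating $\sigma$ by a right angle exchanges their roles. We have $m_y(E)=(y,h(E))$, where $h(E)$ is the class of $M(E)$ for the heart $\cP(0,1]$. In particular $m_x$ and $m_y$ are subadditive in triangles.

We will use the local finiteness of walls \cite[Section 9]{Br}. It says that, for $\sigma'$ close to $\sigma$, the $\sigma'$-filtration of $E$ is obtained by filtering each $E_\phi$ inside the finite length category $\cP(\phi)$ according to the new central charge. In particular $m_x(E)$ and $m_y(E)$ are continuous on $\Sigma$.

\begin{Set}\label{setup2}
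We fix $\sigma\in\Sigma$ such that $x^2=1$ and $x$ is proportional to a characteristic vector. Let $\cC_0$ be the component of the positive cone of $x^\perp$ containing the projection of the imaginary part, and let $\cC:=\R x+\cC_0$. No $(-1)$-vector is orthogonal to $x$, and $\cC$ is convex. By Theorem \ref{thm:known}(2), $\sigma$ extends to a continuous family $\sigma_y=((x+iy,-),\cP_y)$, for $y\in\cC$.
\end{Set}

Such $x$ are dense among the vectors of square $1$. For $y\in\cC$, let $M_0(E)\in\cP_y(1)$ be the sum of the factors of $E$ of integral phase, each shifted to phase $1$. Define the lattice polytope
\[
\partial_yE:=\operatorname{conv}\{h(E)-2[T]\ :\ T\subset M_0(E)\text{ in }\cP_y(1)\}.
\]

\begin{Lem}\label{lem:convex}
The number $m_x(E)$ does not depend on $y\in\cC$. The function $y\mapsto m_y(E)$ is convex and homogeneous on $\cC$, and its subdifferential at $y$ is $\partial_yE$. Every $u\in\partial_yE$ satisfies
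\[
(y,u)=m_y(E),\qquad|(x,u)|\le m_x(E).
\]
For $\theta\in\Lambda_\R$ and small $\epsilon>0$, the polytope $\partial_{y+\epsilon\theta}E$ is the face of $\partial_yE$ on which $(\theta,-)$ is maximal.
\end{Lem}

\begin{proof}
The sign of $(x,-)$ is constant on the non-zero objects of each $\cP_y(\phi)$. So $m_x(E)$ is locally constant. Now replace $y$ by a nearby $y'$. The subquotients of the factors of non-integral phase keep the sign of their imaginary part. The part of $M_0(E)$ that moves to phase greater than $1$ is a subobject minimizing $(y',-)$. Hence $m_{y'}(E)=\max_{u\in\partial_yE}(y',u)$ for $y'$ near $y$. The remaining assertions follow from this formula and the definition of $\partial_yE$.
\end{proof}

\begin{Def}
In Setup \ref{setup2}, an object $G$ is \emph{minimal} if $m_x(\Phi(G))\ge m_x(G)$ for every autoequivalence $\Phi$.
\end{Def}

The values of $m_x$ form a discrete set. Hence any given object becomes minimal, with no increase of $m_x$, after we replace $\sigma$ by its image under an autoequivalence.

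\subsection{An inequality for minimal objects}
We work in Setup \ref{setup2}, and begin with a point $y\in\cC$ such that $y^\perp\cap\Lambda$ is negative definite. By Theorem \ref{thm:known}(2) and \eqref{eq:chi}, the category $\cP_y(1)$ is then semisimple. Its simple objects are exceptional objects $S_1,\tau S_1,\dots,S_k,\tau S_k$, and those with different indices are completely orthogonal. Let $\bar h(E)$ be the projection of $h(E)$ to the orthogonal of the classes $[S_i]$.

\begin{Lem}\label{lem:corner}
In this situation, let $G$ be minimal. Let $E$ be an object such that some $u\in\partial_yE$ satisfies $|(u,[S_i])|<1$ for all $i$. Then $(\bar h(G),\bar h(E))\le d(G,E)$.
\end{Lem}

\begin{proof}
For $J\subset\{1,\dots,k\}$, the direct sums of the $S_j$ and $\tau S_j$ with $j\in J$ form a torsion class in $\cP_y(0,1]$. Let $\cH_J$ be the tilted heart which contains the shift by $[-1]$ of this class. It is $\tau$-invariant, and it equals $\cP_y[0,1)$ when $J$ is the whole set. Put $S_i^J:=S_i[-1]$ for $i\in J$, and $S_i^J:=S_i$ otherwise. The $S_i^J$ and $\tau S_i^J$ are simple in $\cH_J$, because their direct sums form the Serre subcategory on which $(y,-)$ vanishes.

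For an object $F$, let $M^J(F)$ be its total cohomology in $\cH_J$, and put $c_i^J(F):=\chi(S_i^J,M^J(F))$. Let $n_i(F)$ be the total multiplicity of $S_i$ and $\tau S_i$ in $M_0(F)$, and put $c_i:=c_i^\emptyset$. Then
\[
[M^J(F)]=h(F)-2\sum_{j\in J}n_j(F)[S_j],\qquad
c_i^J(F)=\begin{cases}c_i(F)&i\notin J,\\2n_i(F)-c_i(F)&i\in J.\end{cases}
\]
The number $\chi([S_i],u)$ lies between $c_i(E)-2n_i(E)$ and $c_i(E)$. By integrality, the hypothesis gives
\begin{equation}\label{eq:cE}
c_i^J(E)\ge0\quad\text{for all $i$ and $J$.}
\end{equation}

From now on take $J:=\{i: c_i(G)>n_i(G)\}$, so that $c_i^J(G)\le n_i(G)$ for all $i$. Fix $i$, and write $S=S_i^J$, $M=M^J(G)$ and $c=c_i^J(G)$. Put
\[
s:=\hom(S\oplus\tau S,M),\qquad e:=\hom^1(S\oplus\tau S,M),\qquad q:=\hom(M,S\oplus\tau S).
\]
Then $2c=s-e+q$. We claim that
\begin{equation}\label{eq:csq}
c\le s\qquad\text{and}\qquad c\le q.
\end{equation}

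Suppose that $i\notin J$. Since $S$ is orthogonal to the objects at which we tilted, we may compute $s,e,q$ in $\cH_\emptyset$. There $s=n_i(G)\ge c$. Let $r$ be the rank of the differential in \eqref{eq:ss} for the pair $(S\oplus\tau S,G)$. Then $\Hom^*(S\oplus\tau S,G)$ has dimension $s+e+q-2r$, and its image in $\Hom(S\oplus\tau S,M(G))$ has dimension $s-r$.

Accordingly, $s-r$ of the summands in the first term of \eqref{eq:twist} map to $G$ by a morphism that is injective on cohomology. The cone $G'$ of this morphism has the same stable factors as $G$, with $s-r$ shifts of $S$ or $\tau S$ removed. The object $\mathsf T_S(G)$ is the cone of a map to $G'$ from the other $e+q-r$ summands. Therefore
\[
m_x(\mathsf T_S(G))\le m_x(G)+(e+q-s)\,|(x,[S])|=m_x(G)+2(q-c)\,|(x,[S])|,
\]
and minimality gives $c\le q$.

If $i\in J$, we compute in $\cP_y[0,1)$ instead, where $q=n_i(G)\ge c$. The dual argument uses $\mathsf T_S^{-1}$ and maps from $G$ that are surjective on cohomology. It gives $m_x(\mathsf T_S^{-1}(G))\le m_x(G)+2(s-c)|(x,[S])|$, so $c\le s$. This proves \eqref{eq:csq}.

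From $c=\chi(S,M)=\chi(\tau S,M)$ we also get
\[
c\le\hom(S,M)+\hom(M,\tau S),\qquad c\le\hom(M,S)+\hom(\tau S,M).
\]
Together with \eqref{eq:csq}, these say that
\[
c\le\min\{\hom(S,M),\hom(M,S)\}+\min\{\hom(\tau S,M),\hom(M,\tau S)\}.
\]
Hence there is a semisimple $U\in\cH_J$ of class $\sum_i\max\{c_i^J(G),0\}[S_i^J]$ which is both a subobject and a quotient of $M$.

Put $N:=M^J(E)$. Then $\hom(U,N)\le\hom(M,N)$ and $\hom(N,\tau U)\le\hom(N,\tau M)$. Using \eqref{eq:cE}, we obtain
\[
\chi(\bar h(G),\bar h(E))=\chi(M,N)-\sum_ic_i^J(G)c_i^J(E)\ge\chi(M,N)-\chi(U,N)\ge-\hom^1(M,N).
\]
Since $\chi$ is symmetric, the same argument gives the lower bound $-\hom^1(N,M)$. We conclude by Lemma \ref{lem:mukai}(1).
\end{proof}

A perturbation removes the assumptions on $y$ and $E$.

\begin{Prop}\label{prop:face}
Let $G$ be minimal. For every $y\in\cC$ and every object $E$, there is $u\in\partial_yE$ such that $(g,u)\le d(G,E)$ for all $g\in\partial_yG$.
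\end{Prop}

\begin{proof}
Take a small $\delta\in\Lambda_\R$ with $(\delta,w)\notin\Q$ for all non-zero $w\in\Lambda_\Q$. Let $u$ maximize $(u+\delta)^2$ on $\partial_yE$, and put $\theta:=u+\delta$. Then $u$ also maximizes $(\theta,-)$ on $\partial_yE$. Let $W$ be the rational subspace parallel to the face that contains $u$ in its relative interior. Then $\theta\perp W$, and $W$ is negative semidefinite.

If $w\in W^\perp$ is rational and non-zero, then $(u,w)\in\Q$, so $(\theta,w)\ne0$. It follows first that $W$ has no radical, so it is negative definite. It then follows that $\theta^\perp\cap\Lambda\subset W$.

Choose a small $\epsilon>0$, outside a countable set, so that each lattice vector orthogonal to $y':=y+\epsilon\theta$ is orthogonal to $\theta$. Then $y'^\perp\cap\Lambda\subset W$, and $u\in\partial_{y'}E$. As $\delta$ varies only finitely many $W$ occur, so the classes $[S_i]$ attached to $y'$ belong to a fixed finite set. Thus $|(u,[S_i])|=|(\delta,[S_i])|<1$ for small $\delta$, and Lemma \ref{lem:corner} applies at $y'$. With $h$ and $\bar h$ computed at $y'$, every $g\in\partial_yG$ satisfies
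\[
(g,\theta)\le(h(G),\theta)=(\bar h(G),\theta)=(\bar h(G),\bar h(E))+(\bar h(G),\delta)\le d(G,E)+(\bar h(G),\delta).
\]
Only finitely many vectors $\bar h(G)$ occur. Let $\delta\to0$, and take a limit point of the vectors $u$.
\end{proof}

\begin{Prop}\label{prop:global}
Let $G$ be minimal, and put $\rho:=\inf\{m_z(G): z\in\cC_0,\ z^2=1\}$. Suppose that $0<\gamma\le1$ and $\gamma\,m_x(G)^2<\rho^2$. Then there is $y\in\cC$ with $y^2\ge\gamma\rho^2$ such that, for every object $E$,
\[
m_y(E)\le d(G,E)+(1-\gamma)\,m_x(G)\,m_x(E).
\]
\end{Prop}

\begin{proof}
Consider the closed convex set
\[
\Pi:=\{g\in\Lambda_\R:(g,y)\le m_y(G)\text{ for all }y\in\cC\}.
\]
By Lemma \ref{lem:convex}, $\partial_yG$ is the subset of $\Pi$ on which $(y,-)$ is maximal. Write $g=g_0+\nu x$ with $g_0\perp x$. We have $m_{y+tx}(G)\le m_y(G)+|t|m_x(G)$. Letting $t\to\pm\infty$ gives $|\nu|\le m_x(G)$ on $\Pi$. For fixed $z\in\cC_0$ we also have $(g_0,z)\le m_z(G)$. Hence $\Pi\cap\overline\cC$ is compact.

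On $\cC_0$, the concave function $\rho\sqrt{z^2}$ is at most $m_z(G)$. By the Hahn--Banach theorem there is $g\in\Pi$ with $(g,z)\ge\rho\sqrt{z^2}$ for all $z\in\cC_0$. This means that $g_0\in\cC_0$ and $g_0^2\ge\rho^2$.

So the maximum of $g_0^2+\gamma\nu^2$ on $\Pi\cap\overline\cC$ is at least $\rho^2$. On the boundary of $\cC$ this function is at most $\gamma m_x(G)^2<\rho^2$. Hence the maximum is attained at a point $g$ of the open cone $\cC$. Put $y:=g_0+\gamma\nu x\in\cC$, so that $y^2\ge\gamma\rho^2$. Differentiating along segments of $\Pi$ shows that $g$ maximizes $(y,-)$ on $\Pi$. Thus $g\in\partial_yG$. For $u$ as in Proposition \ref{prop:face},
\[
m_y(E)=(y,u)=(g,u)-(1-\gamma)\nu\,(x,u)\le d(G,E)+(1-\gamma)m_x(G)m_x(E).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}
Put $\cA:=\cB^\perp$. Let $B$ generate $\cB$ as a thick subcategory, and let $A\in\cA$ be a direct sum of objects whose classes span $\Lambda_\cA$. For every $N\ge1$, semiorthogonality gives
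\begin{equation}\label{eq:d}
\begin{gathered}
d(A^{\oplus N}\oplus B,B)\le\hom^*(B,B),\qquad d(A^{\oplus N}\oplus B,A)\le N\hom^*(A,A),\\
d(A\oplus B^{\oplus N},A)\le\hom^*(A,A).
\end{gathered}
\end{equation}
Fix a norm on $\Lambda_\R$ with $\|y\|^2\ge y^2$. The number $m_y(A)$ bounds the component of $y$ along $\Lambda_\cA$. Since $y^2>0$ and $\Lambda_\cB$ is negative definite, this component bounds the other one. So there is $c>0$ such that, for all $\sigma\in\Sigma$,
\begin{equation}\label{eq:proper}
m_y(A)\ge c\|y\|,\qquad m_x(A)\ge c\|x\|.
\end{equation}
The constants $C_1,C_2$ below do not depend on $N$.

\subsubsection*{Step 1: making $B$ small}
Let $G:=A^{\oplus N}\oplus B$. Let $\mu\ge cN$ be the infimum of $m_x(G)$ over all $\sigma\in\Sigma$ with $x^2=1$. For any $\epsilon>0$ we can choose $\sigma$ as in Setup \ref{setup2} such that $G$ is minimal and $m_x(G)<\mu+\epsilon$. By rotation, $\rho\ge\mu$.

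Apply Proposition \ref{prop:global} with $\gamma=\mu^2/(\mu+\epsilon)^2$. For small $\epsilon$, \eqref{eq:d} yields $y$ with
\[
\sqrt{y^2}\ge cN/2,\qquad m_y(B)\le\hom^*(B,B)+1,\qquad m_y(A)\le N\hom^*(A,A)+1.
\]
Put $G':=A\oplus B^{\oplus N}$. After rescaling to $y^2=1$, we have $m_y(G')<C_1$.

Now rotate this stability condition, perturb it, and apply an autoequivalence. We reach a new instance of Setup \ref{setup2}, in which $G'$ is minimal and $m_x(G')<C_1$. Let $\rho'$ be the corresponding infimum. If $\rho'>C_1$, then Proposition \ref{prop:global} applies with $\gamma=1$. By \eqref{eq:d} and \eqref{eq:proper} it gives
\[
c\rho'\le m_y(A)\le\hom^*(A,A).
\]
So $\rho'$ is bounded independently of $N$. We have found $\sigma_N\in\Sigma$, with $(x,y)$ orthonormal, such that
\begin{equation}\label{eq:small}
m_x(A\oplus B^{\oplus N})+m_y(A\oplus B^{\oplus N})\le C_2.
\end{equation}

\subsubsection*{Step 2: the stable factors of $B$}
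By \eqref{eq:proper} and \eqref{eq:small}, a subsequence of the central charges of the $\sigma_N$ converges to some $Z_0=(x_0+iy_0,-)$ with $(x_0,y_0)$ orthonormal. The kernel of $Z_0$ is negative definite. So the $(-1)$-vectors in it are $\pm e_1,\dots,\pm e_k$, with the $e_i$ pairwise orthogonal and $k\le10$.

As in \cite[Lemma 8.1]{Br}, there are $\eta>0$ and a ball $\mathcal V$ around $Z_0$ with the following property. For $Z\in\mathcal V$ we have $|Z(e_i)|<\eta$, while $|Z(w)|>\eta$ for every non-zero $w\ne\pm e_1,\dots,\pm e_k$ with $w^2\ge-1$. By \eqref{eq:small}, for a suitable large $N$ all $\sigma_N$-stable factors of $B$ have classes among the $\pm e_i$. If $k=0$, then $\cB=0$. So assume $k\ge1$.

These factors remain stable along every path in $\Sigma$ that starts at $\sigma_N$ and lies over $\mathcal V$. Indeed, on a first wall their Jordan--H\"older factors would have classes among the $\pm e_j$, with central charges on one ray. A sum of two or more such classes is never $\pm e_i$.

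\subsubsection*{Step 3: the line bundles}
The orthogonal $\Lambda'$ of the $e_i$ is unimodular of signature $(2,10-k)$. It has a characteristic vector $v'$ of square $k$:
\begin{itemize}
\item If $\Lambda'$ is odd, it is diagonal, and we take $v'=(3,1;1,\dots,1)$.
\item If $\Lambda'$ is even, then $k=8$ and $\Lambda'$ is a sum of two hyperbolic planes. We take twice a vector of square $2$.
\end{itemize}
The vector $v:=v'-\sum e_i$ is primitive, isotropic and characteristic in $\Lambda$, and $(v,e_i)=1$.

After a rotation, we may assume that $Z_0(v')$ is real and negative. Let $x:=x_0+\epsilon\sum e_i$ with $\epsilon>0$ small. Choose $y$ near $y_0$ such that $y^\perp\cap\Lambda_\Q$ is spanned by $v',e_1,\dots,e_k$. Deform $\sigma_N$ over $\mathcal V$ to a stability condition $\sigma$ with $Z=(x+iy,-)$. Then $Z(e_i)=-\epsilon$. By Step 2 and \eqref{eq:chi}, $B$ is an iterated extension of shifts of objects $S_i$ and $\tau S_i$, for $i$ in a subset $I\subset\{1,\dots,k\}$. Here $S_i$ is $\sigma$-stable of phase $1$ and class $e_i$, and objects with different indices are completely orthogonal.

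We claim that every $\sigma$-semistable object of class $v$ is stable. A stable factor has class $\alpha v'-\sum l_ie_i$, with $\sum l_i^2\le k\alpha^2+1$ and with negative central charge. For small $\epsilon$, either this class is some $e_i$, or $\alpha>0$. For each $i$, the coefficients $l_i$ of the factors with $\alpha>0$ therefore add up to at least $1$. There are two cases.
\begin{itemize}
\item There is one such factor, with $\alpha=1$. Then $\sum l_i^2\le k+1$ forces $l_i=1$ for all $i$, so this factor is the whole object.
\item There are two, with $\alpha=1/2$ and $k=8$. Each has at most three non-zero $l_i$, so they cannot account for eight indices.
\end{itemize}
This proves the claim.

Apply Theorem \ref{thm:known}(3) in a chamber for $v$ whose closure contains $\sigma$. We get an autoequivalence $\Phi$ such that every $\Phi(\cO_p)$ is $\sigma$-stable of class $v$ and phase $1$. By \eqref{eq:chi}, $\Hom^*(S_i,\Phi(\cO_p))=\K[-1]$ for all $p$. Hence $\Phi^{-1}(S_i)[-1]$ is a line bundle, and so is $\Phi^{-1}(\tau S_i)[-1]$.

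\subsubsection*{Step 4: the subcategory $\cB$}
Let $\cN_i$ consist of the objects whose cohomology objects in $\cP(0,1]$ are direct sums of copies of $S_i$ and $\tau S_i$. These thick subcategories are completely orthogonal, and $B$ lies in their sum. So $\cB=\bigoplus_{i\in I}\cB_i$, where $\cB_i\subset\cN_i$ is admissible in $\Db(X)$. It remains to show that $\cB_i$ is $0$, $\langle S_i\rangle$ or $\langle\tau S_i\rangle$.

The subcategory $\cN_i$ is not admissible. Otherwise, being invariant under $\sS_X$, it would be a proper orthogonal summand of $\Db(X)$, and $X$ is connected.

Call an indecomposable object of $\cN_i$ \emph{long} if it has more than one non-zero cohomology object. We claim that $\Hom^*(E,F)\ne0$ whenever $E$ and $F$ are long. Let $Y$ be the cone of a non-zero map $S_i\to\tau S_i[2]$, and let $H^t$ be the top cohomology object of $E$. The gluing class in $\Hom^2(H^t,H^{t-1})$ is non-zero. Otherwise $H^t[-t]$ would split off, since $\Hom^{\ge3}$ vanishes on the heart.

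Diagonalizing this class gives a map from $E$ to a shift of $Y$ or $\tau Y$ that is surjective on cohomology. Dually, there is a map from a shift of $Y$ or $\tau Y$ to $F$ that is injective on cohomology. Between any two of $Y$ and $\tau Y$ there is, up to shift, a map that is non-zero on cohomology. It is either the identity or the map identifying the top of the source with the bottom of the target. Composing the three maps proves the claim.

Suppose that $\cB_i$ contains a long object. Then $\cN_i\cap\cB_i^\perp$ contains none, so it is $0$, $\langle S_i\rangle$ or $\langle\tau S_i\rangle$. But then $\cN_i=\langle\cN_i\cap\cB_i^\perp,\cB_i\rangle$ is admissible, a contradiction. So $\cB_i$ is generated by a subset of $\{S_i,\tau S_i\}$. This subset is proper because $\cB_i\ne\cN_i$. The proof of Theorem \ref{thm:class} is complete.

\begin{Cor}\label{cor}
Let $X$ be an unnodal Enriques surface.
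\begin{enumerate}
\item An admissible subcategory $\cB$ with $\Lambda_\cB=0$ is zero.
\item The orthogonal of an exceptional collection of length $10$ has no non-trivial semiorthogonal decomposition.
\item There are semiorthogonal decompositions of $\Db(X)$ with $9$ and with $11$ indecomposable components.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) is immediate. If an admissible subcategory is decomposed into two components, then one of them has negative definite lattice, by Lemma \ref{lem:sign}. By Theorem \ref{thm:class}, an admissible subcategory whose lattice has no $(-1)$-vector is therefore indecomposable. This gives (2).

For (3), write $\Lambda=\Lambda'\oplus\Z e_1\oplus\dots\oplus\Z e_k$ with $e_i^2=-1$, once with $k=10$, and once with $k=8$ and $\Lambda'$ even. Define $v$ as in Step 3. The orthogonal of $\langle v,e_1\rangle$ is even and unimodular of signature $(1,9)$. So an isometry of $\Lambda$ takes $(v,e_1)$ to $([\cO_p],-[\cO_X])$. It takes the $-e_i$ to classes of rank one and square $-1$, which are classes of line bundles. The difference of two of these bundles has square $-2$, so it has no cohomology on an unnodal surface. Thus the bundles are completely orthogonal. In both cases $\Lambda'$ has no $(-1)$-vector.
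\end{proof}

\section{Proof of the main result}

Autoequivalences are of Fourier--Mukai type. By Theorem \ref{thm:B}, it is therefore enough to treat case (a) of Theorem \ref{thm:A}. In this section $X_1$ and $X_2$ are arbitrary Enriques surfaces, and $\cK=\Ku(X_1,\cL)$.

\subsection{A family of objects on $X_2$}
Let $\zeta^!$ be the right adjoint of $\cK\subset\Db(X_1)$, and let $V\subset X_1$ be the complement of the curves $R_j$. For $p\in V$, consider the projection triangle
\begin{equation}\label{eq:point}
U_p\to\cO_p\to K_p\xrightarrow{\ e_p\ }U_p[1],\qquad U_p\in\cL,\quad K_p\in\cK.
\end{equation}
In each block, the sheaves $Q_j:=L_{j+1}/L_j$ are $\tau$-invariant. So left and right orthogonality to them agree. Let $\cU$ be the class of objects of $\cL$ that are orthogonal to all the $Q_j$ and are iterated extensions of the line bundles of the collection, each taken once.

\begin{Lem}\label{lem:compute}
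For $p\in V$ we have $U_p\in\cU$. For $U,U'\in\cU$:
\begin{enumerate}
\item $\Hom^*(U,U')$ is concentrated in degree $0$, and $\sS_\cL^{-1}U\in\cU$;
\item $\sS_\cK\zeta^!U\cong\zeta^!\sS_\cL^{-1}U[3]$;
\item $\Hom^*(\zeta^!U,\zeta^!U')$ lies in degrees $0$ and $3$, and $\Hom^*(K_p,\zeta^!U)$ lies in degrees $1$ and $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The computations are modelled on \cite[Lemmas 2.4 and 2.10]{LSZ}. Let $U$ be an object of one block, orthogonal to the $Q_j$. Write its semiorthogonal components as $V_j\otimes L_j$, with $V_j$ graded vector spaces. Then $V_n=\Hom^*(L_n,U)$ and $V_1^\vee=\Hom^*(U,L_1)$.

By exceptionality and Serre duality, $\Hom^*(Q_j,L_l)$ is $\K[-1]$ for $l=j$, is $\K[-2]$ for $l=j+1$, and vanishes otherwise. So $\Hom^*(Q_j,U)=0$ gives $V_j\cong V_{j+1}$. Consequently the following conditions are equivalent: all $V_j$ are $\K$; all $\Hom^*(L_j,U)$ are $\K$; all $\Hom^*(U,L_j)$ are $\K$. Applied block by block, this shows $U_p\in\cU$. Together with Serre duality in $\cL$, it also proves (1).

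By \cite[Lemma 1.2]{LSZ} there is a triangle $\zeta^!U\to U\to\sS_{X_1}\sS_\cL^{-1}U$. The functor $\zeta^!\sS_{X_1}$ kills its middle term, and $\sS_{X_1}^2=[4]$. This gives (2). For (3), apply $\Hom^*(-,U')$ to the same triangle and use
\[
\Hom^{j+1}(\sS_{X_1}\sS_\cL^{-1}U,U')=\Hom^{3-j}(U',\sS_\cL^{-1}U)^\vee.
\]
Finally, apply $\Hom^*(-,U)$ to \eqref{eq:point} and use that $U$ is locally free.
\end{proof}

\begin{Prop}\label{prop:family}
There is $\cG\in\Db(V\times X_2)$, with fibres $G_p$, such that:
\begin{enumerate}
\item $\Hom^1(G_p,G_q)=0$ for $p\ne q$;
\item the Kodaira--Spencer map $T_pV\to\Hom^1(G_p,G_p)$ is bijective;
\item the class of the generic fibre of $\cG$ in $K_0(X_2\otimes\K(X_1))$ does not come from $K_0(X_2)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Identify $\cK$ with its image under $\mathsf F$, which is admissible because $\cK$ is saturated. Let $\cL'$ be its left orthogonal in $\Db(X_2)$, and let $\mathsf C$ be the left adjoint of the inclusion of $\cL'$. For $W\in\cK$, the decomposition $\Db(X_2)=\langle\cL',\sS_{X_2}^{-1}\cK\rangle$ gives a triangle
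\[
\sS_{X_2}^{-1}\sS_\cK W\to W\to\mathsf CW.
\]
Since $\sS_{X_2}^2=[4]$, for $K\in\cK$ we have $\Hom^*(K,\sS_{X_2}^{-1}\sS_\cK W)=\Hom^*(K,\sS_\cK^2W[-4])$.

Put $W_q:=\zeta^!U_q$ and $C_q:=\mathsf CW_q$. By Lemma \ref{lem:compute}, there is $U'\in\cU$ with exact sequences
\[
\Hom^{j+2}(K,\zeta^!U')\to\Hom^j(K,W_q)\to\Hom^j(K,C_q)\to\Hom^{j+3}(K,\zeta^!U').
\]
Taking $K=K_p$ and $K=W_p$, we obtain
\begin{equation}\label{eq:compare}
\begin{gathered}
\Hom^j(K_p,U_q)=\Hom^j(K_p,W_q)\cong\Hom^j(K_p,C_q)\quad\text{for }j=1,2,\\
\Hom^1(C_p,C_q)=\Hom^1(W_p,C_q)=0.
\end{gathered}
\end{equation}
Let $e_p'\colon K_p\to C_p[1]$ correspond to $e_p$, and define $G_p$ by the triangle
\[
C_p\to G_p\to K_p\xrightarrow{\ e_p'\ }C_p[1].
\]
The functor $\mathsf F$ is of Fourier--Mukai type, and the projection triangles come from triangles of kernels \cite[Theorem 7.1]{Ku}. So the $G_p$ are the fibres of an object $\cG$.

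We have $\Hom^1(\cO_p,U_q)=0$, so every element of $\Hom^1(K_p,U_q)$ factors through $e_p$. By \eqref{eq:compare} and functoriality, every element of $\Hom^1(K_p,C_q)$ factors through $e_p'$. Hence $\Hom^1(G_p,C_q)=0$. Also $\Hom^2(K_p,C_q)$ injects into $\Hom^2(G_p,C_q)$, and $\Hom^*(G_p,K_q)=\Hom^*(K_p,K_q)$. Therefore
\[
\Hom^1(G_p,G_q)=\ker\big(e_q'\circ-\colon\Hom^1(K_p,K_q)\to\Hom^2(K_p,C_q)\big).
\]
The same computation on $X_1$ identifies $\Hom^1(\cO_p,\cO_q)$ with the kernel of $e_q\circ-$. The two kernels agree, by \eqref{eq:compare}. This proves (1), and shows that $\hom^1(G_p,G_p)=2$.

It also shows that the Kodaira--Spencer map of the family $K_p$ is injective. The left adjoint of $\mathsf F$ is a Fourier--Mukai functor taking the family $G_p$ to the family $K_p$. So (2) follows.

Suppose that (3) fails. Let $F=\K(X_1)$, and let $\xi\in X_1(F)$ be the generic point. Applying the same adjoint, we see that $[K_\xi]$ comes from $K_0(X_1)$. So does $[\cO_\xi]$, because $\cL$ is generated by an exceptional collection. Taking $c_2$ shows that $\xi$ is rationally equivalent on $X_1\otimes F$ to a cycle defined over $\K$.

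Now the class of the \'etale cover $\widetilde X_1\to X_1$ defines a homomorphism $\mathrm{CH}_0(X_1\otimes F)\to H^1(F,\Z/2)$; see \cite{Me}. It vanishes on cycles defined over $\K$. It sends $\xi$ to the class of the non-trivial extension $\K(\widetilde X_1)/F$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Choose a geometric $\sigma\in\Stab^\dagger(X_2)$ so general that any two classes with $\R$-proportional central charges are proportional. Harder--Narasimhan filtrations exist over the function field of $V$, and semistability is open in families \cite{BLMNPS}. So, after shrinking $V$, the family $\cG$ has a filtration which restricts to the Harder--Narasimhan filtration of every $G_p$.

\subsubsection*{Step 1: an isotropic factor}
Let $A_p$ be one of the families of factors, and let $v$ be its class. By Lemma \ref{lem:mukai}(2) and Proposition \ref{prop:family},
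\begin{equation}\label{eq:factor}
\Hom^1(A_p,A_q)=0\quad\text{for }p\ne q,\qquad\hom^1(A_p,A_p)\le2.
\end{equation}
Thus $v^2\le0$. If $v^2<0$, then \eqref{eq:chi} shows that all $A_p$ are direct sums of copies of $S$ and $\tau S$, for a single rigid stable object $S$. The evaluation map then shows that the family is constant over a dense open subset. By Proposition \ref{prop:family}(3), this cannot happen for every factor. We may therefore fix a factor with $v^2=0$.

\subsubsection*{Step 2: stability of this factor}
The Euler form vanishes on the stable factors of the $A_p$. By \eqref{eq:chi}, factors in different $\tau$-orbits are completely orthogonal. So $A_p$ is a direct sum of pieces indexed by $\tau$-orbits. For $p\ne q$, \eqref{eq:factor} and $\chi(A_p,A_q)=0$ give
\[
\Hom(A_p,A_q)=\Hom(A_p,\tau A_q)=0.
\]
Hence no orbit occurs in both $A_p$ and $A_q$.

A stable object $S\not\cong\tau S$ of isotropic class has $\hom^1(S,S)=1$, so such objects have moduli of dimension at most one. Only finitely many classes occur, and each $S$ embeds in at most one $A_p$. It follows that, for general $p$, a stable subobject $S\subset A_p$ satisfies $S\cong\tau S$.

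By the direct sum decomposition, $S$ is also a quotient of $A_p$. So $\Hom(A_p,\tau A_p)\ne0$. Since
\[
\hom(A_p,A_p)+\hom(A_p,\tau A_p)=\hom^1(A_p,A_p)\le2,
\]
the composite $A_p\to S\to A_p$ is a non-zero scalar. After shrinking $V$, every $A_p$ is therefore stable and $\tau$-invariant, with $\hom^1(A_p,A_p)=2$.

Lemma \ref{lem:mukai}(2) now identifies $\Hom^1(G_p,G_p)$ with $\Hom^1(A_p,A_p)$. This is compatible with the Kodaira--Spencer maps, because $\cG$ is a filtered family. So the map from $V$ to the moduli space $M_\sigma^s(v)$ of stable objects is injective, and bijective on tangent spaces. As $V$ is smooth, it is an open immersion.

\subsubsection*{Step 3: the moduli space}
A $\tau$-invariant stable object of isotropic class $u$ is the push-forward of a stable object on $\widetilde X_2$, whose class $w$ satisfies $w+\iota^*w=\pi^*u$. The anti-invariant classes form a negative definite lattice, and $4w^2=(w-\iota^*w)^2$. So either $\pi^*u=2w$, or $w^2=-2$. For fixed $u$ and fixed phase, the second case accounts for only finitely many classes $w$, and hence for finitely many objects.

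Applying this to a general $A_p$ gives $\pi^*v=2w$, where $w$ is primitive by Theorem \ref{thm:known}(4). Thus either $v$ is primitive and characteristic, or $v=2v_0$ and $w=\pi^*v_0$.

Suppose that the second case holds. The stable objects of class $w$ form a dense open subset of a K3 surface $Y$, and $\iota^*$ extends to an involution of $Y$. Push-forward identifies a dense open subset of $Y/\iota^*$ with an open subset of $M_\sigma^s(v)$ that meets $V$. So $Y/\iota^*$ is birational to $X_1$.

By Theorem \ref{thm:known}(3), $M_\sigma(v_0)$ is non-empty. Its dimension is at least $\hom^1-\hom^2=1$. Since $\pi^*v_0$ is primitive, only finitely many of its points are $\tau$-invariant. The others pull back, at most two-to-one, to stable objects fixed by $\iota^*$. Hence $\iota^*$ fixes a curve in $Y$ pointwise. A non-zero bicanonical form on $X_1$ then pulls back to a non-zero bicanonical form on $Y$ that vanishes along this curve. This is impossible on a K3 surface.

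So $v$ is primitive and characteristic, and $M_\sigma(v)\cong X_2$ by Theorem \ref{thm:known}(3). By Step 2, $X_1$ and $X_2$ are birational. Both are minimal surfaces of Kodaira dimension zero, so $X_1\cong X_2$.\qed

\end{document}
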